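\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\findim}{\operatorname{findim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\m}{\textup{-mod}}
\newcommand{\domdim}{\textup{-}\!\operatorname{domdim}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{thmintroduction}{Theorem}
\renewcommand{\thethmintroduction}{\Alph{thmintroduction}}
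\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\begin{document}

\title[Schur algebras $S(p,2p)$ via bar and Koszul complexes]{Homological dimensions of Schur algebras $S(p,2p)$ via bar and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$. Cruz and Erdmann proved that the Schur algebras $S(t,2p)$ with $p\leq t<2p$ have global dimension $4(p-1)$, and that $S(p,2p)$ forms a relative $4(p-1)$-Auslander pair with its tensor space. For odd $p$, they also proved that the centraliser algebra $\La(p,2p)$ is Iwanaga-Gorenstein, of infinite global dimension and of finitistic dimension $2p-4$. We give a short proof of these results, based on the bar complex of an exterior algebra and on two Koszul complexes. It needs no information about blocks, Specht modules or decomposition numbers. The same argument shows that $(S(p,rp),(k^p)^{\otimes rp})$ is a relative $2r(p-1)$-Auslander pair for every $r\geq 1$.
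\end{abstract}

\maketitle

\section{Introduction}

Schur-Weyl duality relates the polynomial representations of $\operatorname{GL}_t$ of degree $d$ to the representations of the symmetric group $\cS_d$. In positive characteristic, one would like to know how much homological information passes from one side to the other. For $t\geq d$, tensor space is a projective-injective module over the Schur algebra, and the answer is governed by dominant dimension \cite{FK}. For $t<d$, this role is taken over by the relative dominant dimension of Cruz \cite{Cr}.

When the relative dominant dimension reaches the global dimension, one obtains a relative Auslander pair in the sense of Cruz and Psaroudakis \cite{CP1}. Such pairs take part in a generalisation of the Auslander correspondence \cite{CP2}. Cruz and Erdmann found examples among Schur algebras, first for $t=2$ in \cite{CE1} and then for $(t,d)=(p,2p)$ in \cite{CE2}. The purpose of this paper is to derive the main theorem of \cite{CE2} from multilinear algebra and textbook facts about Schur algebras.

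\subsection*{Setup}

Throughout, $k$ is any field of characteristic $p>0$ and $V=k^t$. The group $\cS_d$ permutes the factors of $V^{\otimes d}$ from the right. The algebras we study are the Schur algebra and its centraliser,
$$S_k(t,d)=\End_{k\cS_d}(V^{\otimes d}),\qquad \La_k(t,d)=\End_{S_k(t,d)}(V^{\otimes d})^{op}.$$

\subsection*{Main results}

We give a new proof of the following theorem.

\begin{thmintroduction}[Cruz and Erdmann \cite{CE2}]\label{thmA}
Over any field $k$ of characteristic $p>0$:
\begin{enumerate}[(1)]
\item $\gldim S_k(t,2p)=4(p-1)$ whenever $p\leq t\leq 2p-1$.
\item The relative dominant dimension of $S_k(p,2p)$ with respect to $(k^p)^{\otimes 2p}$ is also $4(p-1)$. Thus $(S_k(p,2p),(k^p)^{\otimes 2p})$ is a relative $4(p-1)$-Auslander pair.
\item If $p>2$, then $\La_k(p,2p)$ is Iwanaga-Gorenstein, its global dimension is infinite, and its finitistic dimension is $2p-4$.
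\end{enumerate}
\end{thmintroduction}

The hypothesis in (3) is needed, as $\La_k(2,4)$ is not Iwanaga-Gorenstein in characteristic two (see \cite[Subsection 3.3]{CE2}). Parts (1) and (2) are the case $r=2$ of the next result, which takes no extra work to prove.

\begin{thmintroduction}[see Theorems \ref{gldim} and \ref{domdim}]\label{thmB}
Let $r\geq 1$.
\begin{enumerate}[(1)]
\item If $t\geq p$ and $(r-1)t<rp$, then $\gldim S_k(t,rp)=2r(p-1)$.
\item The relative dominant dimension of $S_k(p,rp)$ with respect to $(k^p)^{\otimes rp}$ is $2r(p-1)$.
\end{enumerate}
\end{thmintroduction}

In Theorem \ref{thmB}(1), the upper bound is due to Totaro \cite[Theorem 3]{To}, and the case $t=p$ is due to Parker \cite[Theorem 5.9]{Pa}. Theorem \ref{thmB}(2) was known for $r=1$ \cite{FK}, for $p=2$ \cite{CE1} and for $r=2$ \cite{CE2}; the other cases appear to be new. None of these results is assumed here.

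The proof in \cite{CE2} starts from the structure of the projective modules in the principal block of $k\cS_{2p}$. It resolves the Young modules of this block, coresolves a Specht module inductively, and computes extension groups from these sequences. The cases $p=2$, $p=3$ and $p\geq 5$ are handled separately, as are the non-principal blocks.

We work instead on the side of the Schur algebra, with explicit resolutions that need not be minimal. The bar complex resolves the injective modules by tensor products of exterior powers. For $t=p$ and $d=rp$ it has length $r(p-1)$, and only its last term lies outside $\add V^{\otimes d}$. Theorem \ref{thmB} follows by pairing this resolution with its dual. For Theorem \ref{thmA}(3) we need resolutions of length $p-2$. The essential one is the kernel of a multiplication map between two Koszul complexes, and it gives both bounds on the finitistic dimension.

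Several ideas come from earlier work. Resolutions of bar type were used for polynomial representations by Akin \cite{Ak} and Totaro \cite{To}, and our upper bound on the global dimension follows Totaro's method. The lower bound adapts an argument of Mazorchuk and Ovsienko \cite{MO}. That a duality doubles the dominant dimension of a characteristic tilting module was shown in \cite{FK}, and in the relative setting in \cite[Theorem 3.1]{CE1}; Subsection \ref{secdomdim} proves directly the instance that we need. Tilting complexes in which all terms but one are negligible appear in Gruber's work \cite{Gru}. Finally, the bound $p-2$ for Young modules, and the use of their self-duality to double it, come from \cite{CE2}.

\subsection*{Outline of the paper}
Section \ref{secprelim} fixes notation and lists the facts about Schur algebras that we quote. In Section \ref{secschur}, we prove Theorem \ref{thmB}, and with it the first two parts of Theorem \ref{thmA}. In Section \ref{seclambda}, we prove the third part.

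\section{Preliminaries}\label{secprelim}

Let $A$ be a finite-dimensional $k$-algebra and $A\m$ the category of finite-dimensional left $A$-modules. For $X\in A\m$, the direct summands of finite direct sums of copies of $X$ form the subcategory $\add X$.

\subsection{Homological dimensions}\label{sechomdim}

We write $\pdim$, $\idim$ and $\gldim$ for projective, injective and global dimension. The \emph{finitistic dimension} $\findim A$ is the supremum of the finite projective dimensions in $A\m$. The algebra $A$ is \emph{Iwanaga-Gorenstein} if its left and right regular modules have finite injective dimension.

If $X\neq 0$ has finite projective dimension $n$, then $\Ext^n_A(X,A)\neq 0$. Hence $\findim A\leq \idim_A A$. If moreover $n=\gldim A$, then $\Ext_A^n(-,A)$ is right exact, so we may replace $X$ by its injective hull. Thus, when $\gldim A$ is finite, it is the largest $n$ with $\Ext^n_A(I,A)\neq 0$, where $I$ is any injective cogenerator.

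\subsection{Auslander pairs}\label{secpairs}

Let $Q\in A\m$. The \emph{relative dominant dimension} $Q\domdim_A A$ is the supremum of the $n$ for which there is an exact sequence
$$0\to A\to Q_1\to\cdots\to Q_n,\qquad Q_i\in\add Q,$$
that stays exact under $\Hom_A(-,Q)$. One calls $(A,Q)$ a \emph{relative $n$-Auslander pair} if $\gldim A\leq n\leq Q\domdim_A A$. We will compute with the usual resolutions of relative homological algebra.

\begin{Def}
A \emph{$Q$-complex} of $X\in A\m$ is a complex
$$C\colon\quad \cdots\to C_2\to C_1\to C_0=X\to 0$$
such that $C_i\in\add Q$ for $i\geq 1$ and $\Hom_A(Q,C)$ is exact. The complex $C$ itself need not be exact.
\end{Def}

Suppose that $C_n\to\cdots\to C_0\to 0$ is a complex with $C_1,\ldots,C_n\in\add Q$ whose image under $\Hom_A(Q,-)$ is exact in degrees less than $n$. Then it extends to a $Q$-complex: let $Z$ be the kernel of $C_n\to C_{n-1}$, map $C_{n+1}=Q\otimes_k\Hom_A(Q,Z)$ to $Z$ by evaluation, and repeat. In particular, every module has a $Q$-complex. By the comparison theorem, it is unique up to homotopy equivalence.

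\begin{Lemma}\label{firsthomology}
Let $(-)^\circ$ be a duality on $A\m$ with $Q^\circ\cong Q$, and let $C$ be a $Q$-complex of $A^\circ$. Then $Q\domdim_A A=\inf\{i\colon H_i(C)\neq 0\}$.
\end{Lemma}

\begin{proof}
By duality, $Q\domdim_A A\geq n$ if and only if there is an exact sequence $Q_n\to\cdots\to Q_1\to A^\circ\to 0$, with $Q_i\in\add Q$, that stays exact under $\Hom_A(Q,-)$. Such a sequence extends to a $Q$-complex, so its existence forces $H_i(C)=0$ for $i<n$. Conversely, if these homology groups vanish, then a truncation of $C$ is such a sequence.
\end{proof}

\subsection{Recap on Schur algebras and symmetric groups}\label{secrecap}

From now on, $A=S_k(t,d)$ and $Q=V^{\otimes d}$. A \emph{composition} $\alpha$ of $d$ is a sequence of positive integers with sum $d$, and $\ell(\alpha)$ is its number of parts. We write
$$\W^\alpha V=\W^{\alpha_1}V\otimes\W^{\alpha_2}V\otimes\cdots,\qquad S^\alpha V=S^{\alpha_1}V\otimes S^{\alpha_2}V\otimes\cdots,$$
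and $M^\alpha$ for the permutation module of $\cS_d$ on the cosets of the Young subgroup $\cS_\alpha$. Thus $S^\alpha V\cong Q\otimes_{k\cS_d}M^\alpha$. We use the same notation for \emph{weights}, that is, sequences of $t$ non-negative integers with sum $d$.

We quote the following standard facts. They are unaffected by extension of the ground field, so they hold over every field.

\begin{enumerate}[(F1)]
\item The algebra $A$ has finite global dimension \cite{AB, Do1}.
\item Contravariant duality $(-)^\circ$ on $A\m$ fixes, up to isomorphism, each simple module and each $\W^\alpha V$. In particular, it fixes $Q$. See \cite[2.7 and 3.3]{Gr} and \cite[Chapter 4]{Do3}.
\item The injective cogenerator $A^\circ$ is the direct sum of the modules $S^\lambda V$ over all weights $\lambda$. The space $\Hom_A(X,S^\lambda V)$ is naturally dual to the $\lambda$-weight space of $X$ \cite[2.1]{Do3}.
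\item We have $\Ext^i_A(\W^\alpha V,\W^\beta V)=0$ for $i>0$ and all compositions $\alpha,\beta$ of $d$, since these modules have both standard and costandard filtrations \cite[Section 3]{Do2}.
\item The natural map $k\cS_d\to\La_k(t,d)$ is surjective \cite[Theorem 4.1]{DP}.
\end{enumerate}

Put $\cT=\add\bigoplus_\alpha\W^\alpha V$, where $\alpha$ runs over the compositions of $d$. This category contains $Q$ and is stable under $(-)^\circ$.

\begin{Lemma}\label{shifting}
Let $0\to T_s\to\cdots\to T_0\to X\to 0$ be exact with all $T_j\in\cT$, and let $T\in\cT$.
\begin{enumerate}[(a)]
\item If $Z$ is the image of one of the maps, then $\Ext_A^i(T,Z)=0$ for $i>0$. Hence the sequence stays exact under $\Hom_A(T,-)$.
\item We have $\Ext^i_A(X,T)=0$ for $i>s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both parts follow from (F4) by dimension shifting, starting at $T_s$.
\end{proof}

\section{Homological properties of $S_k(t,rp)$}\label{secschur}

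In this section, $d=rp$ with $r\geq 1$, and $m=d-r=r(p-1)$.

\subsection{Resolving the injective modules by exterior powers}

The exterior algebra on $V^*$ is a Koszul algebra, and its Ext-algebra is the symmetric algebra on $V$ \cite{Pr}. Computing this Ext-algebra with the reduced bar complex gives, in each degree $a\geq 1$, the exact sequence
$$0\to\W^aV\to\bigoplus_{\ell(\alpha)=2}\W^\alpha V\to\cdots\to\bigoplus_{\ell(\alpha)=a-1}\W^\alpha V\to V^{\otimes a}\to S^aV\to 0.$$
Here $\alpha$ runs over compositions of $a$. The last map is multiplication, and the others are signed sums of comultiplications. Tensor products of these complexes resolve the modules $S^\lambda V$. Summing over all weights $\lambda$, we obtain by (F3) a resolution
\begin{equation}\label{bar}
\cdots\to B_1\to B_0\to A^\circ\to 0
\end{equation}
in which \emph{$B_j$ is a direct sum of modules $\W^\alpha V$ with $\ell(\alpha)=d-j$}. Every such composition $\alpha$ of $d$ occurs, because $S^dV$ is a summand of $A^\circ$. By (F2), $B_j^\circ\cong B_j$.

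\begin{Lemma}\label{exterior}
Let $t=p$.
\begin{enumerate}[(a)]
\item The comultiplication $\Delta\colon\W^pV\to\W^{p-1}V\otimes V$ becomes a split monomorphism after tensoring with $V$.
\item If $\alpha$ is a composition of $d$ with $\ell(\alpha)>r$, then $\W^\alpha V\in\add Q$.
\item The module $(\W^pV)^{\otimes r}$ does not lie in $\add Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e_1,\ldots,e_p$ be the standard basis of $V$ and $\omega=e_1\wedge\cdots\wedge e_p$.

(a) We have $\Delta(\omega)=\sum_i\omega_i\otimes e_i$, where $\omega_i\wedge e_j=\delta_{ij}\omega$. So the homomorphism $x\otimes u\otimes v\mapsto(x\wedge v)\otimes u$ sends $\Delta(\omega)\otimes v$ to $\omega\otimes v$.

(b) For $a<p$, the module $\W^aV$ is a summand of $V^{\otimes a}$. By (a), $\W^pV\otimes V$ is then a summand of $V^{\otimes(p+1)}$. As $\W^aV=0$ for $a>p$, it follows that $\W^aV\otimes V^{\otimes b}$ is a summand of $V^{\otimes(a+b)}$ for all $a$ and all $b\geq 1$. Since $\ell(\alpha)>r$, some part of $\alpha$ is less than $p$. Start with the corresponding factor of $\W^\alpha V$ and tensor with the others one at a time.

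(c) The group $G$ of order $p$ which permutes $e_1,\ldots,e_p$ cyclically acts freely on the standard basis of $Q$. So every module in $\add Q$ is projective over $kG$, and has dimension divisible by $p$. But $(\W^pV)^{\otimes r}$ has dimension one.
\end{proof}

\subsection{The global dimension}

\begin{Theorem}\label{gldim}
If $t\geq p$ and $(r-1)t<d$, then $\gldim A=2m$.
\end{Theorem}

\begin{proof}
A composition of $d$ with fewer than $r$ parts has a part larger than $t$. Hence $B_j=0$ for $j>m$. The complex $B$ resolves $A^\circ$, and $B^\circ$ coresolves $A$. By (F4), the groups $\Ext^*_A(A^\circ,A)$ are therefore the cohomology of the total complex $\Hom_A(B,B^\circ)$, which lies in degrees $0,\ldots,2m$. By (F1) and Subsection \ref{sechomdim}, it remains to show that its cohomology in degree $2m$ is non-zero.

Suppose that it is zero. Then an isomorphism $B_m\to B_m^\circ$ is a coboundary, so it factors through $B_{m-1}\oplus B_{m-1}^\circ$. Thus $B_m\in\add B_{m-1}$. Let $e\in A$ be the coordinate projection of $(k^t)^{\otimes d}$ onto $(k^p)^{\otimes d}$. Then $eAe\cong S_k(p,d)$ and $e\W^\alpha V\cong\W^\alpha(k^p)$. Now $eB_m$ has the summand $(\W^pk^p)^{\otimes r}$, whereas $eB_{m-1}\in\add (k^p)^{\otimes d}$ by Lemma \ref{exterior}(b). This contradicts Lemma \ref{exterior}(c).
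\end{proof}

\subsection{The relative dominant dimension with respect to the tensor power}\label{secdomdim}

\begin{Lemma}\label{degreeshift}
Let $C$ be a $Q$-complex of $A^\circ$, and let
$$0\to T\to Q_{s-1}\to\cdots\to Q_0\to X\to 0$$
be exact, with $T\in\cT$ and all $Q_j\in\add Q$. Then
$$H_i\Hom_A(X^\circ,C)\cong H_{i-s}\Hom_A(T^\circ,C)\qquad\text{for all } i\in\mathbb{Z}.$$
\end{Lemma}

\begin{proof}
Cut the sequence into short exact sequences $0\to Z_{j+1}\to Q_j\to Z_j\to 0$, with $Z_0=X$ and $Z_s=T$. We have $\Ext^1_A(Z_{j+1}^\circ,C_i)=0$ for every $i$: for $i=0$ because $C_0$ is injective, and for $i>0$ by Lemma \ref{shifting}(a) and duality. So there are short exact sequences of complexes
$$0\to\Hom_A(Z_{j+1}^\circ,C)\to\Hom_A(Q_j^\circ,C)\to\Hom_A(Z_j^\circ,C)\to 0.$$
The middle complex is exact, whence $H_i\Hom_A(Z_j^\circ,C)\cong H_{i-1}\Hom_A(Z_{j+1}^\circ,C)$.
\end{proof}

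\begin{Theorem}\label{domdim}
If $t=p$, then $Q\domdim_A A=2m$.
\end{Theorem}

\begin{proof}
The resolution \eqref{bar} has length $m$. By Lemma \ref{exterior}, $B_j\in\add Q$ for $j<m$ and $B_m\notin\add Q$. By Lemma \ref{shifting}(a), the sequence $B_{m-1}\to\cdots\to B_0\to A^\circ\to 0$ extends to a $Q$-complex $C$ of $A^\circ$. Here $C_m=B_{m-1}$, and the kernel of $C_m\to C_{m-1}$ is $B_m$.

Again by Lemma \ref{shifting}(a), the complex $\Hom_A(B_m^\circ,C)$ is exact in degrees less than $m$. An isomorphism $B_m^\circ\to B_m$ gives a cycle of degree $m$. This is not a boundary, as otherwise $B_m$ would be a summand of $C_{m+1}\in\add Q$. Now Lemma \ref{degreeshift}, applied to \eqref{bar}, gives
$$H_i(C)\cong H_i\Hom_A(A,C)\cong H_{i-m}\Hom_A(B_m^\circ,C).$$
So the first non-zero homology of $C$ is in degree $2m$, and Lemma \ref{firsthomology} applies.
\end{proof}

This proves Theorem \ref{thmB}. Taking $r=2$ gives Theorem \ref{thmA}(1) and (2).

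\section{Homological properties of $\La_k(p,2p)$}\label{seclambda}

In this section, $p$ is odd, $t=p$ and $d=2p$. Put $\La=\La_k(p,2p)$ and
$$F=\Hom_A(Q,-)\colon A\m\to\La\m.$$
The functor $F$ identifies $\add Q$ with the projective $\La$-modules, and it induces isomorphisms $\Hom_A(Q',X)\cong\Hom_\La(FQ',FX)$ for $Q'\in\add Q$.

By (F5), $\La$ is the quotient of $k\cS_{2p}$ by the annihilator of $Q$. As $Q$ is a permutation module, this ideal is stable under $\sigma\mapsto\sigma^{-1}$. Hence $\La\cong\La^{op}$, and taking contragredient modules $Y\mapsto Y^*$ is a duality on $\La\m$. By (F3),
\begin{equation}\label{perm}
F(S^\lambda V)\cong M^\lambda\qquad\text{for every composition $\lambda$ of $2p$ with $\ell(\lambda)\leq p$.}
\end{equation}

\subsection{Resolutions of length $p-2$}

For $1\leq a\leq p$, let $U_a$ be the kernel of the augmentation $M^{(a,p)}\to k$. Let $N_a$ be the kernel of the multiplication $S^aV\otimes S^pV\to S^{a+p}V$.

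\begin{Lemma}\label{kernels}
Let $1\leq a\leq p$.
\begin{enumerate}[(a)]
\item We have $M^{(a,p)}\cong k\oplus U_a$ and $S^aV\otimes S^pV\cong S^{a+p}V\oplus N_a$. In particular, $U_a^*\cong U_a$.
\item If $a<p$, then $U_a$ is a projective $k\cS_{a+p}$-module and $N_a\in\add V^{\otimes(a+p)}$.
\item If $a\geq 2$, then $F(V^{\otimes(p-a)}\otimes N_a)\cong k\cS_{2p}\otimes_{k\cS_{a+p}}U_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Modulo $p$, the dimension $\binom{a+p}{a}$ of $M^{(a,p)}$ is $1$ if $a<p$, and $2$ if $a=p$. So the augmentation splits. The functor $V^{\otimes(a+p)}\otimes_{k\cS_{a+p}}-$ turns it into the multiplication map. Hence this map splits too, and $N_a\cong V^{\otimes(a+p)}\otimes_{k\cS_{a+p}}U_a$. The self-duality of $U_a$ follows from that of $M^{(a,p)}$ by the Krull-Schmidt theorem.

(b) The $a$-element subsets $x$ of $\{1,\ldots,a+p\}$ form a basis of $M^{(a,p)}$. A Sylow $p$-subgroup of $\cS_{a+p}$ is generated by a $p$-cycle, and it fixes exactly one such subset $x_0$. It therefore acts freely on the basis $\{x-x_0\colon x\neq x_0\}$ of $U_a$. So $U_a$ is projective, and the formula for $N_a$ gives the second claim.

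(c) Tensor the second decomposition in (a) with $V^{\otimes(p-a)}$ and apply $F$. Since $p-a+2\leq p$, we get from \eqref{perm} that
$$M^{(1^{p-a},a,p)}\cong M^{(1^{p-a},a+p)}\oplus F(V^{\otimes(p-a)}\otimes N_a).$$
Now induce the first decomposition in (a) to $\cS_{2p}$ and compare, using the Krull-Schmidt theorem.
\end{proof}

Recall that the Koszul complex $\W V\otimes SV$ has an $SV$-linear differential and is exact in each positive total degree. As $\dim V=p$, its components of degrees $p$ and $2p$ have the same length:
\begin{gather}
0\to\W^pV\xrightarrow{\ \Delta\ }\W^{p-1}V\otimes V\to\cdots\to V\otimes S^{p-1}V\to S^pV\to 0,\label{Kp}\\
0\to\W^pV\otimes S^pV\to\W^{p-1}V\otimes S^{p+1}V\to\cdots\to V\otimes S^{2p-1}V\to S^{2p}V\to 0.\label{K2p}
\end{gather}
Tensor \eqref{Kp} with $S^pV$. Multiplication defines a surjective chain map from the resulting complex to \eqref{K2p}. Its kernel is an exact sequence
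\begin{equation}\label{key}
0\to E_1\to E_2\to\cdots\to E_{p-1}\to N_p\to 0,\qquad E_a=\W^{p-a}V\otimes N_a.
\end{equation}
By Lemma \ref{kernels}(b), the modules $E_1,\ldots,E_{p-1}$ lie in $\add Q$.

By (F3), the injective module $S^{2p}V$ has endomorphism ring $k$. So it has a simple socle, which we call $L$. Put
$$J=N_p\oplus\bigoplus_\lambda S^\lambda V,$$
where $\lambda$ runs over the partitions of $2p$ with at most $p$ parts, other than $(2p)$ and $(p,p)$. By (F3) and Lemma \ref{kernels}(a), the injective hull of every simple module other than $L$ is a summand of $J$. Moreover, $FJ\cong U_p\oplus\bigoplus_\lambda M^\lambda$ is self-dual.

\begin{Prop}\label{short}
There is an exact sequence $0\to Q_{p-2}\to\cdots\to Q_0\to X\to 0$ with all $Q_j\in\add Q$, such that $J$ is a summand of $X$.
\end{Prop}

\begin{proof}
The summand $N_p$ is resolved by \eqref{key}. The multiplication $S^{a-1}V\otimes V\to S^aV$ splits when $p\nmid a$. So $S^aV$ is a summand of $V^{\otimes a}$ for $a<p$, and of $S^pV\otimes V^{\otimes(a-p)}$ for $p\leq a<2p$. Each $S^\lambda V$ in the definition of $J$ is therefore a summand of $Q$ or of $S^pV\otimes V^{\otimes p}$.

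To resolve the latter module, tensor \eqref{Kp} with $V^{\otimes p}$. The $p-1$ inner terms lie in $\add Q$, and the first map splits by Lemma \ref{exterior}(a). Replacing the first two terms by the cokernel of this map leaves a resolution of length $p-2$.
\end{proof}

\subsection{The injective coresolution of the tensor power}

\begin{Prop}\label{cores}
The minimal injective coresolution of $Q$ has length at most $p-2$, and all its terms lie in $\add J$.
\end{Prop}

\begin{proof}
Let $C$ be a $Q$-complex of $A^\circ$. By Theorem \ref{domdim} and Lemma \ref{firsthomology}, its first non-zero homology is in degree $h=4(p-1)$. By Proposition \ref{short} and Lemma \ref{degreeshift} with $T=Q_{p-2}$, the complex $\Hom_A(J^\circ,C)$ is exact. The projective cover of every simple module other than $L$ is a summand of $J^\circ$. Hence all composition factors of all the modules $H_j(C)$ are isomorphic to $L$.

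We claim that $\Ext^i_A(Q,L)=0$ for all $i\geq 0$. If not, by (F1) there is a largest $n$ with $\Ext^n_A(Q,L)\neq 0$. Take a finite projective resolution $P$ of $Q$ and form the double complex $\Hom_A(P,C)$. Since $\Ext_A^i(Q,C_j)=0$ for $i>0$, its total complex is quasi-isomorphic to the exact complex $\Hom_A(Q,C)$. As $P$ is bounded, we get a convergent spectral sequence
$$\mathrm{E}_2^{i,-j}=\Ext^i_A(Q,H_j(C))\Longrightarrow 0.$$
Its terms vanish unless $i\leq n$ and $j\geq h$. So no non-zero differential starts or ends at the corner $\Ext^n_A(Q,H_h(C))$, and this group must be zero. However, a surjection $H_h(C)\to L$ maps it onto $\Ext^n_A(Q,L)\neq 0$, by the maximality of $n$. This contradiction proves the claim.

By duality, $\Ext^i_A(L,Q)=0$ for all $i\geq 0$. So $S^{2p}V$ does not occur in the minimal injective coresolution $0\to Q\to I^0\to\cdots\to I^s\to 0$, that is, all $I^j\in\add J$. By minimality, $\Ext^s_A(I^s,Q)\neq 0$. Proposition \ref{short} and Lemma \ref{shifting}(b) now give $s\leq p-2$.
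\end{proof}

\subsection{The finitistic dimension of $\La_k(p,2p)$}

The next result is Theorem \ref{thmA}(3), and it completes the proof of Theorem \ref{thmA}.

\begin{Theorem}\label{gorenstein}
The algebra $\La$ is Iwanaga-Gorenstein, $\findim\La=2p-4$, and $\gldim\La=\infty$.
\end{Theorem}

\begin{proof}
\emph{The upper bound.} By Proposition \ref{short} and Lemma \ref{shifting}(a), $\pdim_\La FJ\leq p-2$. As $FJ$ is self-dual, also $\idim_\La FJ\leq p-2$. Since $\Ext^i_A(Q,Q)=0$ for $i>0$, the coresolution in Proposition \ref{cores} stays exact under $F$. So $\La=FQ$ has a coresolution of length at most $p-2$ by modules in $\add FJ$. It follows that
$$\findim\La\leq\idim_\La\La\leq 2p-4.$$
Because $\La\cong\La^{op}$, the algebra $\La$ is Iwanaga-Gorenstein.

\emph{The lower bound.} Put $P_a=FE_a$. Applying $F$ to \eqref{key} gives a projective resolution over $\La$,
\begin{equation}\label{resU}
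0\to P_1\to P_2\to\cdots\to P_{p-1}\to U_p\to 0.
\end{equation}
For $2\leq a\leq p-1$, the module $P_a$ is a summand of $F(V^{\otimes(p-a)}\otimes N_a)$. By Lemma \ref{kernels}(b) and (c), it is projective over $k\cS_{2p}$. Then $P_a^*$ is projective over $k\cS_{2p}$ too, and hence over $\La$. Since $U_p\cong U_p^*$, we can splice \eqref{resU} with its dual:
$$0\to P_1\to P_2\to\cdots\to P_{p-1}\to P_{p-1}^*\to\cdots\to P_2^*\to P_1^*\to 0.$$
This is a projective resolution of $P_1^*$ of length $2p-4$. If $\pdim_\La P_1^*$ were smaller, then $P_1\to P_2$ would split. All of $P_1,\ldots,P_{p-1}$ would then be projective over $k\cS_{2p}$, and \eqref{resU} would show that $p$ divides $\dim U_p$. But $\dim U_p=\binom{2p}{p}-1\equiv 1\pmod p$. Therefore $\pdim_\La P_1^*=2p-4=\findim\La$.

\emph{The global dimension.} The augmented minimal projective resolution of $F(A^\circ)$ has the form $FC$ for a $Q$-complex $C$ of $A^\circ$. By Theorem \ref{domdim} and Lemma \ref{firsthomology}, $H_{4p-4}(C)\neq 0$, and so $C_{4p-4}\neq 0$. Thus $\pdim_\La F(A^\circ)\geq 4p-5>\findim\La$, which means that $F(A^\circ)$ has infinite projective dimension.
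\end{proof}

\end{document}
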